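\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathbb W}
\newcommand{\K}{\mathbb K}
\newcommand{\bP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Locally monotone McKean--Vlasov equations with non-degenerate noise]{Uniqueness and Optimal Propagation of Chaos for Locally Monotone McKean--Vlasov SDEs and SPDEs with Non-degenerate Noise}
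\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that non-degenerate noise makes local monotonicity sufficient for the well-posedness of McKean--Vlasov stochastic (partial) differential equations. For interactions given by kernels, we also prove that the particle system converges on path space at the optimal rate $N^{-1/2}$. Only finitely many polynomial moments are needed. The monotonicity constant may depend on the state, the diffusion coefficient may depend on the law, and the drift need not lie in the range of the noise. The results apply to elliptic and kinetic SDEs with polynomially growing local Lipschitz constants, to subcritical variational SPDEs, and to interacting two-dimensional Navier--Stokes equations on the torus with multiplicative noise. The dependence on the law is measured in a weighted $L^1$-Wasserstein distance. We show that uniqueness fails for the $L^2$-Wasserstein distance, even in dimension one with additive noise.
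\end{abstract}

\maketitle

\section{Introduction}

The McKean--Vlasov equation
\begin{equation}\label{MV}
dX_t=A(t,X_t,\cL_{X_t})\,dt+B(t,X_t,\cL_{X_t})\,dW_t,
\end{equation}
where $\cL_{X_t}$ is the law of $X_t$, is meant to describe a typical member of the system
\begin{equation}\label{PS}
dX^{N,i}_t=A(t,X^{N,i}_t,\mu^N_t)\,dt+B(t,X^{N,i}_t,\mu^N_t)\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{N,j}_t},
\end{equation}
when $N$ is large. For Lipschitz interaction kernels, \eqref{MV} is well-posed and the approximation has an error of order $N^{-1/2}$ \cite{Sz}. Many models are not Lipschitz. In the absence of law dependence, the standard substitute is the local monotonicity condition of Liu and R\"ockner \cite{LR}. Hong, Hu and Liu \cite{HHL} adapted it to \eqref{MV} in the form
\begin{equation}\label{LM}
2\langle A(t,x,\mu)-A(t,y,\nu),x-y\rangle+\|B(t,x,\mu)-B(t,y,\nu)\|^2\lesssim(1+\rho(y))\|x-y\|^2+\mathrm{dist}(\mu,\nu)^2,
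\end{equation}
with $\rho$ unbounded, and proved that solutions exist. We study when \eqref{LM} also gives uniqueness and the mean field limit.

\subsection*{Well-posedness}
If two solutions are driven by the same noise, an error in the law is amplified by the factor $\exp\int_0^t\rho(X_s)ds$. This factor need not be integrable, and it cannot be removed by stopping, because stopping changes the law. Scheutzow \cite{Sch} showed that uniqueness can indeed fail for locally Lipschitz coefficients.

The known general results avoid this difficulty in three ways.
\begin{itemize}
\item They assume exponential moments \cite{BCC,Er,GHM}; see also $(\mathbf{A2}'')$ in \cite{HHL}.
\item They assume a decoupled condition, in which the coefficient of $\|x-y\|^2$ does not depend on the state \cite{HHL,HLL2,HLY}. This excludes the Navier--Stokes and Burgers nonlinearities.
\item They remove the interaction by Girsanov's theorem \cite{La,MS,Han,HLS}. The diffusion coefficient must then be independent of the law, and the interaction must lie in its range. For an SPDE with trace class noise, this already excludes a linear drag force.
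\end{itemize}
A fourth condition, based on a local Wasserstein distance, is discussed in Remark \ref{rem:local}. Hong, Liu and Stannat \cite{HLS} recently noted the lack of a general theory in the absence of exponential integrability or a decoupled structure. Their own fully local result is finite-dimensional and of the third kind.

Our first result, Theorem \ref{th:wp}, provides such a theory when the noise is non-degenerate. For an SDE it is enough that the diffusion matrix be elliptic, with a constant that may decay polynomially, or elliptic in the velocity variable for kinetic equations. For an SPDE it is enough that the noise contain an additive part whose coefficients decay at most polynomially, however small its amplitude.

We measure the dependence on the law in a polynomially weighted $L^1$-Wasserstein distance, which covers all interaction kernels with polynomially growing derivatives. Some restriction of this kind is necessary. In Theorem \ref{th:W2} we construct a one-dimensional equation with additive noise that satisfies \eqref{LM} for the $L^2$-Wasserstein distance and has two solutions.

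\subsection*{Propagation of chaos}
The mean field limit for interacting two-dimensional hydrodynamical systems was proposed as a problem in \cite{HHL}. Qualitative results for nonlinear SPDEs were obtained in \cite{HLL1,HLL2}. Hong, Liu and Yang \cite{HLY} proved dimension-free rates close to $N^{-1/2}$ under decoupled conditions; their results need no non-degeneracy. For non-degenerate SDEs with bounded regular coefficients, sharp rates are given in \cite{CF}.

Our second result, Theorem \ref{th:poc}, gives the rate $N^{-1/2}$ on path space under the fully local condition, with no loss in the exponent. In particular it settles the problem of \cite{HHL} for the Navier--Stokes equations on the torus with non-degenerate noise, for every viscosity and every interaction strength (Theorem \ref{th:spde}). As far as we know, the rate is new even for SDEs with additive noise and general polynomially growing coefficients.

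\subsection*{The method}
We steer a solution of the limit equation towards the process under study by a feedback control acting through the noise. The gain of the feedback increases along the path, just fast enough to keep the amplification factor below a deterministic constant. By Girsanov's theorem the control has a cost, and this cost is only polynomial in the size of the path. For $N$ particles, the total cost and the fluctuations of the empirical measure bound each other, and Gronwall's lemma shows that the total cost is of order one.

Couplings with a feedback control come from the ergodic theory of SPDEs \cite{Ha,Ma,GMR} and from Harnack inequalities \cite{Wa}. Kulik and Scheutzow \cite{KS} used them to prove weak uniqueness for delay equations. For McKean--Vlasov equations with Lipschitz-type coefficients, coupling and entropy estimates are combined in \cite{RW,Hu}. The transfer of a concentration inequality from the product measure to the particle system follows the idea of Jabin and Wang \cite{JW}. What we add is the path-dependent gain, and the way the estimates are closed with polynomial moments only.

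Section \ref{sec:wp} treats well-posedness and Section \ref{sec:poc} propagation of chaos. Sections \ref{sec:fin} and \ref{sec:inf} contain the applications and the counterexamples. Two known results are recalled in the Appendix. The letter $C$ denotes constants that may vary from line to line and never depend on $N$.

\section{Well-posedness of McKean--Vlasov equations}\label{sec:wp}

Let $V\subset H\subset V^*$ be a Gelfand triple, with $V$ a separable reflexive Banach space and $(H,\|\cdot\|)$ a separable Hilbert space. The case $V=H=\R^d$ is included. Both the scalar product and the duality are written $\langle\cdot,\cdot\rangle$. The noise $W$ is a cylindrical Wiener process on a separable Hilbert space $U$. We fix $T>0$, $\alpha>1$, $\kappa\ge1$, $q>1$, and set
\[
\kappa_1:=\kappa\,\frac{q+1}{q-1},\qquad p:=200\kappa_1 .
\]
No attempt is made to optimize $p$. Let $\cC:=C([0,T];H)$, with the uniform norm $\|\cdot\|_T$.

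For an element $x$ of a Banach space $E$, put $\br x:=1+\|x\|_E$. If $\K$ is a separable Hilbert space, $\Lip_\kappa(E;\K)$ is the set of maps $f:E\to\K$ with
\[
\|f(x)\|_\K\le\br x^\kappa,\qquad \|f(x)-f(y)\|_\K\le(\br x+\br y)^\kappa\|x-y\|_E .
\]
We omit $\K$ when $\K=\R$. Let $\cP^R$ be the set of probability measures on $H$ with $\mu(\br\cdot^{2\kappa})\le R$, and let $\cP:=\bigcup_R\cP^R$. On $\cP$ we use the Fortet--Mourier type distance
\[
\D(\mu,\nu):=\sup_{f\in\Lip_\kappa(H)}|\mu(f)-\nu(f)|,
\]
which is essentially the distance used in \cite{HLS}. Writing $\W_r$ for the $L^r$-Wasserstein distance, we have $\W_1\le\D$.

A \emph{flow} is a weakly continuous map $\nu:[0,T]\to\cP^R$, for some $R$. For two flows, $t\mapsto\D(\mu_t,\nu_t)$ is bounded and lower semicontinuous.

\subsection{Main results}
Let $A:[0,T]\times V\times\cP\to V^*$ and $B:[0,T]\times V\times\cP\to L_2(U,H)$ be measurable.

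\begin{definition}
A solution of any of the equations below is a continuous adapted $H$-valued process, on some stochastic basis, for which the equation holds in $V^*$. We require that almost surely its paths lie in $L^\alpha(0,T;V)$, its drift in $L^{\alpha/(\alpha-1)}(0,T;V^*)$, and its diffusion coefficient in $L^2(0,T;L_2(U,H))$. For \eqref{MV} we also require $\sup_t\E\br{X_t}^{2\kappa}<\infty$, so that $(\cL_{X_t})$ is a flow.
\end{definition}

To a flow $\nu$ we associate the \emph{frozen equation}
\begin{equation}\label{FR}
dY_t=A(t,Y_t,\nu_t)\,dt+B(t,Y_t,\nu_t)\,dW_t,\qquad \cL_{Y_0}=\nu_0 .
\end{equation}
We call $\nu$ \emph{admissible} if the following conditions hold for some $M\ge1$, some measurable $\rho,\mathcal E:V\to[0,\infty)$, and some orthogonal projection $\Pi$ on $H$.

\smallskip
\noindent$(\mathbf{H1})$ (Solvability) The coefficients of \eqref{FR} satisfy the standard conditions (a) or (b) of Lemma \ref{lem:LR}. We write $\bP^\nu$ for the law of its solution on $\cC$, and $\bP^\nu_t$ for the marginals.

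\smallskip
\noindent$(\mathbf{H2})$ (Local monotonicity) For each $R$ there is $C_R\ge1$ such that, for all $t\in[0,T]$, $\mu\in\cP^R$, and $x,y\in V$ with $z:=x-y$ of norm $\|z\|\le1$,
\[
2\langle A(t,x,\mu)-A(t,y,\nu_t),z\rangle+\mathcal E(z)\le\Gamma,\qquad \|B(t,x,\mu)-B(t,y,\nu_t)\|_{L_2}^2\le\Gamma .
\]
Here $\dd:=\D(\mu,\nu_t)$ and
\[
\Gamma:=C_R\big(\|z\|^2+\rho(y)\|\Pi z\|^2+\br y^{2\kappa}\dd^2\big).
\]

\noindent$(\mathbf{H3})$ (Non-degeneracy) For each $\lambda\ge1$ there are $J_\lambda\in L(H)$ and a strongly measurable $G_\lambda:[0,T]\times V\to L(H,U)$ such that, for all $t\in[0,T]$ and $y,z\in V$,
\begin{gather*}
B(t,y,\nu_t)G_\lambda(t,y)=J_\lambda,\qquad \|J_\lambda\|+\|G_\lambda(t,y)\|\le M\lambda^\kappa\br y^\kappa,\\
2\langle J_\lambda z,z\rangle+\mathcal E(z)\ge\lambda\|\Pi z\|^2 .
\end{gather*}

\noindent$(\mathbf{H4})$ (Moments) The solution of \eqref{FR} satisfies $\E\,\Phi_T(Y)^p\le M$, where
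\[
\Phi_t(Y):=1+\sup_{s\le t}\|Y_s\|+\int_0^t\rho(Y_s)^q\,ds .
\]

\begin{theorem}\label{th:wp}
{\rm(i)} Suppose that \eqref{MV} has a solution whose flow $\nu$ is admissible. If $\mu$ is the flow of any other solution and takes values in $\cP^R$, then
\[
\sup_{t\le T}\D(\mu_t,\nu_t)\le C\,\W_8(\mu_0,\nu_0),
\]
where $C$ depends only on $T,\kappa,q,M,R,C_R$. Weak and pathwise uniqueness hold for the initial law $\nu_0$.

{\rm(ii)} Let $\cM$ be a non-empty set of flows with a common initial law and values in a common $\cP^R$, all admissible with the same constants. Suppose that $(\bP^\nu_t)_t\in\cM$ for each $\nu\in\cM$, and that $\cM$ contains every flow which is a pointwise weak limit of elements of $\cM$. Then \eqref{MV} has a strong solution with flow in $\cM$, and it is unique by {\rm(i)}.
\end{theorem}

\begin{remark}
For an elliptic SDE one takes $\Pi=I$, $\mathcal E=0$ and $J_\lambda=\lambda I$. For a kinetic SDE, $\Pi$ is the projection on the velocity. For an SPDE, $\mathcal E$ is the viscous dissipation and $J_\lambda$ acts on the finitely many modes that are damped at a rate below $\lambda$. In Sections \ref{sec:fin} and \ref{sec:inf}, all the hypotheses, including the existence of $\cM$, are derived from explicit conditions on the coefficients.
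\end{remark}

\begin{remark}\label{rem:local}
For the Navier--Stokes equations, uniqueness is obtained in \cite{HHL} under a condition $(\mathbf{H2}')$. It bounds the differences of the coefficients in terms of $\|x-y\|$ and of a Wasserstein distance between path laws stopped on leaving a ball, with a constant independent of the radius. As stated, this condition does not allow dependence on the law at times $t>0$.

Indeed, any $\mu$ and $\nu$ are the time $t$ marginals of two path laws issued from a common point outside the ball, and their stopped distance is zero. Hence $B(t,x,\mu)=B(t,x,\nu)$, and
\[
\langle A(t,x,\mu)-A(t,x-\varepsilon w,\nu),w\rangle\le C\varepsilon\|w\|^2,\qquad w\in V .
\]
Letting $\varepsilon\downarrow0$ gives $A(t,x,\mu)=A(t,x,\nu)$.
\end{remark}

\subsection{Construction of the coupling}
Fix an admissible flow $\nu$, a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$ carrying $W$, and an $\cF_0$-measurable $\xi$ with law $\nu_0$. A \emph{control} is a progressively measurable $U$-valued process $u$ whose cost $c_t:=\int_0^t\|u_s\|_U^2ds$ satisfies $c_T\le1$. Put
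\[
L_t:=\exp\Big(\int_0^t\langle u_s,dW_s\rangle_U+\frac{c_t}2\Big).
\]
By Girsanov's theorem, $W+\int_0^\cdot u_sds$ is a cylindrical Wiener process under $\Q:=L_T^{-1}\PP$. So by $(\mathbf{H1})$ the equation
\begin{equation}\label{CE}
dY_t=A(t,Y_t,\nu_t)\,dt+B(t,Y_t,\nu_t)(dW_t+u_t\,dt),\qquad Y_0=\xi,
\end{equation}
has a unique solution $Y[u]$, and its law under $\Q$ is $\bP^\nu$. Any process that solves \eqref{CE} up to a stopping time agrees with $Y[u]$ up to that time.

Since $c_T\le1$, every moment of $\sup_tL_t^{\pm1}$ is bounded independently of $u$. The Cauchy--Schwarz inequality and $(\mathbf{H4})$ give
\begin{equation}\label{mom}
\E\,\Phi_T(Y[u])^{p/2}\le C .
\end{equation}
In particular $t\mapsto\Phi_t(Y[u])$ is finite and continuous.

\begin{lemma}\label{lem:coup}
Let $X$ be a continuous adapted $H$-valued process and let $a\ge1$. There is a control $u$ such that, with $Y:=Y[u]$, $Z:=X-Y$ and $\Phi_t:=\Phi_t(Y)$,
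\begin{equation}\label{fb}
u_t=\one_{\{t<\theta\}}\,G_{\lambda_t}(t,Y_t)Z_t ,
\end{equation}
where
\[
\theta:=\inf\{t\le T:\|Z_t\|\vee c_t\ge1\},\qquad
\lambda_t:=a\,4^{j/(q-1)}\quad\text{when }2^j\le\Phi_t<2^{j+1},
\]
and $\inf\emptyset=\infty$. Moreover,
\begin{equation}\label{gain}
\int_0^T\big(a\rho(Y_t)-\lambda_t\big)_+dt\le4a,\qquad
\|u_t\|_U+\|J_{\lambda_t}Z_t\|\le C\,\Phi_t^{\kappa_1}\|Z_t\| .
\end{equation}
\end{lemma}

\begin{proof}
For a control $u$, define $\theta[u]$ as in the statement and let $\theta_j[u]:=\inf\{t\le T:\Phi_t(Y[u])\ge2^j\}$. We construct controls $u^j$ that obey \eqref{fb} before the time
\[
s_j:=\theta[u^j]\wedge\theta_j[u^j]\wedge T
\]
and vanish from $s_j$ on. We start with $u^0=0$ and $s_0=0$.

Given $u^j$, let $E_j:=\{s_j<\theta[u^j]\wedge T\}\in\cF_{s_j}$ and $\lambda:=a4^{j/(q-1)}$. Set
\[
h_t:=B(t,Y_t[u^j],\nu_t)u^j_t,\qquad \hat X_t:=X_t\one_{\{\|X_t\|\le2^{j+1}+1\}} .
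\]
Both processes are bounded, the first by \eqref{fb} and $(\mathbf{H3})$. By Lemma \ref{lem:LR} we can solve
\[
dY'_t=\big[A(t,Y'_t,\nu_t)+h_t+\one_{E_j}\one_{\{t\ge s_j\}}J_\lambda(\hat X_t-Y'_t)\big]dt+B(t,Y'_t,\nu_t)\,dW_t,\qquad Y'_0=\xi,
\]
and $Y'=Y[u^j]$ up to $s_j$.

On $E_j$, continue $u^j$ after $s_j$ by $G_\lambda(t,Y'_t)(X_t-Y'_t)$. Stop at the first time $s'$ at which the total cost reaches $1$, or $\|X-Y'\|\ge1$, or $\|Y'\|\ge2^{j+1}$, or $t=T$. Outside $E_j$ put $s':=s_j$. Call the resulting control $u'$. We have $\hat X=X$ on $[s_j,s')$, so $Y'$ solves \eqref{CE} with the control $u'$ up to $s'$. Thus $Y'=Y[u']$ up to $s'$.

Now define $u^{j+1}$ by switching $u'$ off at $s'\wedge\theta_{j+1}[u']$. This time equals $s_{j+1}$, because $\Phi_t\ge\|Y_t\|$. On $[s_j,s_{j+1})$ we have $2^j\le\Phi_t<2^{j+1}$. Hence $u^{j+1}$ obeys \eqref{fb} before $s_{j+1}$.

By \eqref{mom}, $\PP(E_j)\le\PP(\Phi_T(Y[u^j])\ge2^j)\le C2^{-j}$. Almost surely, then, the sequence $(u^j,s_j)$ is eventually constant, and $u:=\lim_ju^j$ satisfies \eqref{fb}.

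On the time interval where $2^j\le\Phi_t<2^{j+1}$, we have $(a\rho-\lambda_t)_+\le a4^{-j}\rho^q$, and the integral of $\rho(Y_t)^q$ over this interval is at most $2^{j+1}$. Summing over $j\ge0$ gives the first bound in \eqref{gain}. The second follows from $(\mathbf{H3})$ and $\lambda_t\le a\Phi_t^{2/(q-1)}$.
\end{proof}

The next estimate contains no exponential of $\int\rho$.

\begin{lemma}\label{lem:est}
Let $X$ solve $dX_t=A(t,X_t,\mu_t)dt+B(t,X_t,\mu_t)dW_t$, where $(\mu_t)$ is a progressively measurable $\cP$-valued process. Fix $R$, and apply Lemma \ref{lem:coup} with $a:=9C_R$. Let $\tau\le\theta\wedge T$ be a stopping time such that $\mu_t\in\cP^R$ for $t<\tau$. Let $\dd_t$ be the quantity $\dd$ of $(\mathbf{H2})$ at $\mu=\mu_t$, $y=Y_t$. Then, for $\ell\in\{2,4\}$,
\[
\E\sup_{t\le\tau}\|Z_t\|^{2\ell}\le C\Big(\E\|Z_0\|^{2\ell}+\E\int_0^\tau\Phi_t^{2\kappa\ell}\,\dd_t^{2\ell}\,dt\Big).
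\]
\end{lemma}

\begin{proof}
Denote the expression in brackets by $\mathcal R$, and assume that it is finite. Put
\[
\hat A_t:=A(t,X_t,\mu_t)-A(t,Y_t,\nu_t),\qquad \beta_t:=\|B(t,X_t,\mu_t)-B(t,Y_t,\nu_t)\|_{L_2}^2 .
\]
Before $\tau$, the drift of $Z$ is $\hat A_t-J_{\lambda_t}Z_t$, and $\|Z_t\|<1$. Since $2\ell+1\le9$, conditions $(\mathbf{H2})$ and $(\mathbf{H3})$ give
\begin{align*}
2\langle\hat A_t-J_{\lambda_t}Z_t,Z_t\rangle+2\ell\beta_t
&\le9\Gamma-\lambda_t\|\Pi Z_t\|^2\\
&\le\big(a+(a\rho(Y_t)-\lambda_t)_+\big)\|Z_t\|^2+a\Phi_t^{2\kappa}\dd_t^2 .
\end{align*}
Let $I_t:=\ell\int_0^t\big(2a+(a\rho(Y_s)-\lambda_s)_+\big)ds$. By \eqref{gain}, $0\le I_t\le\ell a(2T+4)$.

By It\^o's formula \cite[Theorem 4.2.5]{LR}, the drift of $\|Z_t\|^{2\ell}$ is at most
\[
\ell\|Z_t\|^{2\ell-2}\big(2\langle\hat A_t-J_{\lambda_t}Z_t,Z_t\rangle+(2\ell-1)\beta_t\big).
\]
With Young's inequality we obtain, for $t\le\tau$,
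\[
e^{-I_t}\|Z_t\|^{2\ell}+\ell\int_0^te^{-I_s}\|Z_s\|^{2\ell-2}\beta_s\,ds\le\|Z_0\|^{2\ell}+\ell a\int_0^t\Phi_s^{2\kappa\ell}\dd_s^{2\ell}\,ds+\mathcal N_t .
\]
Here $\mathcal N$ is a local martingale with $d[\mathcal N]_t\le C\|Z_t\|^{4\ell-2}\beta_tdt$. Localizing and taking expectations, we get $\E\int_0^\tau\|Z_s\|^{2\ell-2}\beta_sds\le C\mathcal R$. The Burkholder--Davis--Gundy inequality then gives, for every $\varepsilon>0$,
\[
\E\sup_{t\le\tau}|\mathcal N_t|\le\varepsilon\,\E\sup_{t\le\tau}\|Z_t\|^{2\ell}+C_\varepsilon\mathcal R .
\]
The first term on the right is finite, because $\|Z_t\|\le1\vee\|Z_0\|$ for $t\le\tau$. For small $\varepsilon$ it can be absorbed, and the claim follows.
\end{proof}

\subsection{Uniqueness and existence}

\begin{proposition}\label{pr:stab}
Let $\nu$ be admissible and let $\mu$ be a flow in $\cP^R$. Let $X$ solve the frozen equation associated with $\mu$, and suppose that $\cL_{X_t}\in\cP^R$ for all $t$. Then
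\[
\D(\cL_{X_t},\bP^\nu_t)^8\le C\Big(\W_8(\mu_0,\nu_0)^8+\int_0^t\D(\mu_s,\nu_s)^8ds\Big),\qquad t\le T,
\]
where $C$ depends only on $T,\kappa,q,M,R,C_R$.
\end{proposition}

\begin{proof}
Fix $t$, and write the expression in brackets as $\eta^8$. After enlarging $\cF_0$ by an independent random variable, we can choose $\xi$ so that $(X_0,\xi)$ is an optimal coupling for $\W_8$. We use the coupling of Lemma \ref{lem:est} with $\tau=t\wedge\theta$, and put $Z^*:=\sup_{s\le\tau}\|Z_s\|$.

Since $\dd_s$ is deterministic, Lemma \ref{lem:est} and \eqref{mom} give $\|Z^*\|_{L^8}\le C\eta$. By \eqref{gain}, $c_t\le C\Phi_T^{2\kappa_1}(Z^*)^2$. Therefore
\[
\|c_t\|_{L^2}\le C\eta^2,\qquad \PP(\theta\le t)\le\E(Z^*)^2+\E c_t\le C\eta^2,
\]
and
\[
\E(L_t^{-1}-1)^2=\E\int_0^tL_s^{-2}\|u_s\|_U^2ds\le\big\|\sup_sL_s^{-2}\big\|_{L^2}\|c_t\|_{L^2}\le C\eta^2 .
\]

Let $f\in\Lip_\kappa(H)$. Both $f(X_t)$ and $f(Y_t)$ have bounded second moments. Hence
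\[
\E|f(X_t)-f(Y_t)|\le\E\big[(3\Phi_T)^\kappa Z^*\big]+C\,\PP(\theta\le t)^{1/2}\le C\eta .
\]
Since $Y$ has law $\bP^\nu$ under $\Q$, we also have
\[
|\E f(Y_t)-\bP^\nu_t(f)|=\big|\E\big[f(Y_t)(1-L_t^{-1})\big]\big|\le C\eta .
\]
Adding these bounds and taking the supremum over $f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
(i) Apply Proposition \ref{pr:stab} with $\cL_{X_t}=\mu_t$ and $\bP^\nu_t=\nu_t$, and use Gronwall's lemma. If $\mu_0=\nu_0$, it follows that $\mu=\nu$. Every solution with this initial law thus solves \eqref{FR}, for which weak and pathwise uniqueness hold by Lemma \ref{lem:LR}.

(ii) Choose $\nu^0\in\cM$ and put $\nu^{n+1}_t:=\bP^{\nu^n}_t$. By Proposition \ref{pr:stab},
\[
\D(\nu^{n+1}_t,\nu^n_t)^8\le C\int_0^t\D(\nu^n_s,\nu^{n-1}_s)^8ds ,
\]
so $\sum_n\sup_t\D(\nu^{n+1}_t,\nu^n_t)<\infty$. The distance $\D$ dominates the bounded Lipschitz distance, which is complete. Hence $\nu^n$ converges in the latter distance, uniformly in $t$, to a flow $\nu$ in $\cP^R$. By assumption $\nu\in\cM$.

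By uniform integrability, $\nu^n_t(f)\to\nu_t(f)$ for each $f\in\Lip_\kappa(H)$. Together with the Cauchy property, this gives $\sup_t\D(\nu^n_t,\nu_t)\to0$. Proposition \ref{pr:stab} now yields $\D(\nu^{n+1}_t,\bP^\nu_t)\to0$, so $\bP^\nu_t=\nu_t$. The strong solution of \eqref{FR} is therefore a solution of \eqref{MV}.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}

\subsection{Main results}
For a dimension-free rate, we assume that the law enters the coefficients through averages of a kernel. The dependence on these averages may be nonlinear.

\smallskip
\noindent$(\mathbf{H2}^*)$ There are a separable Hilbert space $\K$ and a measurable $g:H\times H\to\K$, with $g(y,\cdot)\in\Lip_\kappa(H;\K)$ for every $y$, such that $(\mathbf{H2})$ holds with
\begin{equation}\label{kernel}
\dd:=\Big\|\int g(y,w)\,(\mu-\nu_t)(dw)\Big\|_\K .
\end{equation}

\noindent This quantity is at most $\D(\mu,\nu_t)$, so $(\mathbf{H2}^*)$ implies $(\mathbf{H2})$. Lemma \ref{lem:est} and its proof remain valid for this choice of $\dd$.

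\begin{theorem}\label{th:poc}
Suppose that \eqref{MV} has a solution whose flow $\nu$ is admissible and satisfies $(\mathbf{H2}^*)$, and let $\bP$ be its law on $\cC$. Let $(X^{N,i})_{i\le N}$ be any solution of \eqref{PS}, with independent Wiener processes $W^i$ and with independent initial values $\xi^i$ of law $\nu_0$. Then the following hold.

{\rm(i)} On the same probability space there are processes $Y^1,\dots,Y^N$ such that, for all $i,k\le N$,
\[
\E\big[\|X^{N,i}-Y^i\|_T^2\wedge1\big]\le\frac CN,\qquad
\mathrm{Ent}\big(\cL_{(Y^1,\dots,Y^k)}\,\big|\,\bP^{\otimes k}\big)\le\frac{Ck}N ,
\]
where $\mathrm{Ent}$ denotes relative entropy.

{\rm(ii)} For every $F\in\Lip_\kappa(\cC)$ with $|F|\le1$,
\[
\E\Big|\frac1N\sum_{i=1}^NF(X^{N,i})-\bP(F)\Big|^2\le\frac CN .
\]
If $\E\|X^{N,i}\|_T^{4\kappa}$ is bounded uniformly in $i$ and $N$, this holds for all $F\in\Lip_\kappa(\cC)$.

{\rm(iii)} Let $\bar X^i$ be the solution of \eqref{MV} driven by $W^i$ and started from $\xi^i$. Then
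\[
\PP\Big(\|X^{N,i}-\bar X^i\|_T>\frac{2r}{\sqrt N}\Big)\le\frac C{\log r},\qquad 2\le r<\sqrt N .
\]
\end{theorem}

\begin{remark}
The rate in (ii) is optimal: it is attained when $F$ depends only on a non-deterministic initial value. By (i) and Pinsker's inequality, the law of $k$ particles is within $C\sqrt{k/N}$ of $\bP^{\otimes k}$ in the bounded Lipschitz distance on $\cC^k$, equipped with the $\ell^2$ product norm. By (iii), the error of the synchronous coupling is of order $N^{-1/2}$ in probability. We do not claim this in mean square.
\end{remark}

\subsection{A priori estimates}
Let
\[
m:=8\kappa_1,\qquad n:=N^{1/(4m)},\qquad R:=4^\kappa(M+1),\qquad a:=9C_R .
\]
For each $i$, apply Lemma \ref{lem:coup} to $X^{N,i}$, with the noise $W^i$ and the initial value $\xi^i$. This gives $u^i,Y^i,Z^i,\Phi^i,c^i,\theta^i$, with $Z^i_0=0$. In this section we put
\[
L_t:=\exp\sum_{i=1}^N\Big(\int_0^t\langle u^i_s,dW^i_s\rangle_U+\frac{c^i_t}2\Big),\qquad \Lambda_t:=\sup_{s\le t}\log L_s\ge0 .
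\]
Let $\tau$ be the first time $t\le T$ at which one of the following occurs, with $\tau=\infty$ if none does:
\begin{equation}\label{stop}
t=\min_i\theta^i,\qquad \max_i\Phi^i_t\ge n,\qquad \frac1N\sum_i(\Phi^i_t)^m\ge M+1,\qquad \Lambda_t\ge\sqrt N .
\end{equation}
We switch all controls off at $\tau$ and keep the same notation. This changes nothing up to time $\tau$. From now on $\Lambda_T\le\sqrt N$, and \eqref{mom} holds for each $\Phi^i$.

Under $\Q:=L_T^{-1}\PP$, the processes $W^i+\int_0^\cdot u^i_sds$ are independent Wiener processes. Hence the $Y^i$ are independent under $\Q$, each with law $\bP$. For $t<\tau$ we have $\br{X^{N,i}_t}\le2\Phi^i_t$, and therefore $\mu^N_t\in\cP^R$.

The following lemma transfers the law of large numbers from $\Q$ to $\PP$. Let $\psi(y):=y^2/(1+N^{1/4}y)$, an increasing function of $y\ge0$.

\begin{lemma}\label{lem:conc}
Let $t\le T$ and let $\mathcal G\subset\cF_t$ be a $\sigma$-algebra. Let $(\chi_j)$ be at most $N$ random variables, $\cF_t$-measurable and with values in a separable Hilbert space. Suppose that under $\Q$ they are conditionally independent given $\mathcal G$, and that $\|\chi_j\|\le N^{1/4}$ and $\E_\Q(\|\chi_j\|^2|\mathcal G)\le M$. Put
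\[
\mathsf e:=\frac1N\Big\|\sum_j\big(\chi_j-\E_\Q(\chi_j|\mathcal G)\big)\Big\| .
\]
Then
\begin{equation}\label{bern}
\Q(\mathsf e\ge y)\le2\exp\big(-N\psi(y)/(2M)\big),\qquad y\ge0,
\end{equation}
and there is a random variable $\zeta\ge0$ with $\E\exp\zeta\le4$ and $N\mathsf e^2\le C(1+\Lambda_t+\zeta^2)$.
\end{lemma}

\begin{proof}
Inequality \eqref{bern} is Lemma \ref{lem:Pin}, applied conditionally on $\mathcal G$. It shows that $D:=N\psi(\mathsf e)/(4M)$ satisfies $\Q(D\ge s)\le2e^{-2s}$, so $\E_\Q e^D\le3$. For $\zeta:=(D-\log L_t)_+$ we get
\[
\E e^\zeta\le1+\E\big[e^DL_t^{-1}\big]=1+\E_\Q e^D\le4 .
\]
By Young's inequality, $y^2\le2\psi(y)+\sqrt N\psi(y)^2$. Hence $N\mathsf e^2\le C(D+N^{-1/2}D^2)$. It remains to use $D\le\Lambda_t+\zeta$ and $\Lambda_t\le\sqrt N$.
\end{proof}

Put
\[
Z^{i,*}_t:=\sup_{s\le t\wedge\tau}\|Z^i_s\|,\qquad S_t:=\frac1N\sum_{i=1}^N(Z^{i,*}_t)^8\le1 .
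\]

\begin{proposition}\label{pr:main}
For every $i\le N$,
\[
\E S_T\le CN^{-4},\qquad \E\Lambda_T^4\le C,\qquad \E(Z^{i,*}_T)^4\le CN^{-2},\qquad \PP(\tau\le T)\le CN^{-2}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the total cost.} By \eqref{gain}, the Cauchy--Schwarz inequality and the third condition in \eqref{stop},
\[
\sum_ic^i_t\le CN\int_0^{t\wedge\tau}\Big(\frac1N\sum_i(\Phi^i_s)^{4\kappa_1}\Big)^{1/2}\Big(\frac1N\sum_i\|Z^i_s\|^4\Big)^{1/2}ds\le CNS_t^{1/4}.
\]
The martingale part of $\log L$ has quadratic variation $\sum_ic^i$. The Burkholder--Davis--Gundy inequality therefore gives
\begin{equation}\label{Lam}
\E\Lambda_t^4\le C\big(1+N^4\,\E S_t\big).
\end{equation}

\textbf{Step 2: the error in the interaction.} Let $\dd^i_t$ be the quantity \eqref{kernel} at $y=Y^i_t$, $\mu=\mu^N_t$. For fixed $i$ and $t$, apply Lemma \ref{lem:conc} with $\mathcal G=\sigma(Y^i_t)$ and
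\[
\chi_j:=g(Y^i_t,Y^j_t)\one_{\{\br{Y^j_t}\le n\}},\qquad j\ne i .
\]
Its hypotheses hold because $n^\kappa\le N^{1/4}$ and $\nu_t(\br\cdot^{2\kappa})\le M$. Call the resulting variables $\mathsf e^i_t$ and $\zeta^i_t$.

For $t<\tau$ all the indicators equal $1$. The omitted term $j=i$ contributes at most $(n^\kappa+M)/N$. The truncation changes the mean by at most $Mn^{\kappa-p}\le MN^{-1/2}$. Hence, for $t<\tau$,
\[
\dd^i_t\le\frac1N\sum_j(3\Phi^j_t)^\kappa\|Z^j_t\|+\mathsf e^i_t+CN^{-1/2}\le CS_t^{1/8}+\mathsf e^i_t+CN^{-1/2},
\]
and so
\begin{equation}\label{dbound}
(\dd^i_t)^8\le C\big(S_t+N^{-4}\Lambda_t^4\big)+CN^{-4}\big(1+(\zeta^i_t)^8\big).
\end{equation}

\textbf{Step 3: closing the estimate.} Apply Lemma \ref{lem:est} with $\ell=4$ and the stopping time $t\wedge\tau$, and average over $i$. This gives
\[
\E S_t\le C\int_0^t\E\Big[\one_{\{s<\tau\}}\frac1N\sum_i(\Phi^i_s)^{8\kappa}(\dd^i_s)^8\Big]ds .
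\]
Insert \eqref{dbound}. Its first term does not depend on $i$, and the average of $(\Phi^i_s)^{8\kappa}$ is at most $M+1$ for $s<\tau$. For its second term we use the Cauchy--Schwarz inequality, \eqref{mom} and $\E\exp\zeta^i_s\le4$. Together with \eqref{Lam}, we obtain
\[
\E S_t\le C\int_0^t\E S_s\,ds+CN^{-4}.
\]
Gronwall's lemma and \eqref{Lam} give the first two bounds of the proposition.

By \eqref{dbound}, we now have $\E\int_0^{T\wedge\tau}(\dd^i_t)^8dt\le CN^{-4}$ for each $i$. The third bound follows from Lemma \ref{lem:est} with $\ell=2$, the Cauchy--Schwarz inequality and \eqref{mom}.

\textbf{Step 4: the probability of stopping.} We treat the four cases of \eqref{stop} in turn.

Suppose $\tau=\theta^i\le T$. Then $Z^{i,*}_T\ge1$ or $c^i_T\ge1$. By \eqref{gain}, $c^i_T\le Cn^{2\kappa_1}(Z^{i,*}_T)^2=CN^{1/16}(Z^{i,*}_T)^2$. In both cases $Z^{i,*}_T\ge C^{-1}N^{-1/32}$. The probability that this happens for some $i$ is at most $CN^{5/4}\E S_T\le CN^{-2}$.

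By \eqref{mom}, the second case has probability at most $CNn^{-p/2}\le CN^{-2}$.

If the third case occurs at $\tau$ but the second does not, then $\frac1N\sum_i(\Phi^i_T\wedge n)^m\ge M+1$. Under $\Q$ the summands are independent and bounded by $N^{1/4}$, and their first two moments are at most $M$. By \eqref{bern} with $y=1$ and the bound $L_T\le e^{\sqrt N}$, this event has $\PP$-probability at most
\[
2\exp\big(\sqrt N-N^{3/4}/(4M)\big)\le CN^{-2}.
\]

Finally, the fourth case has probability at most $N^{-2}\E\Lambda_T^4\le CN^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:poc}}
Let $h^i_t:=B(t,Y^i_t,\nu_t)u^i_t$. By \eqref{gain}, \eqref{mom} and Proposition \ref{pr:main},
\begin{equation}\label{cost}
\E c^i_T+\E\int_0^T\|h^i_t\|^2dt\le C\,\E\big[(\Phi^i_T)^{2\kappa_1}(Z^{i,*}_T)^2\big]\le\frac CN .
\end{equation}

(i) The first bound follows from Proposition \ref{pr:main}. For the second, let $\Q^k$ be the Girsanov measure built from $u^1,\dots,u^k$ only. Under $\Q^k$, the vector $(Y^1,\dots,Y^k)$ has law $\bP^{\otimes k}$. The entropy in question is therefore at most
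\[
\mathrm{Ent}(\PP|\Q^k)=\frac12\sum_{i\le k}\E c^i_T\le\frac{Ck}N .
\]

(ii) Apply Lemma \ref{lem:conc} with $t=T$, trivial $\mathcal G$, and $\chi_j:=F(Y^j)\one_{\{\Phi^j_T\le n\}}$. As in Step 2, on $\{\tau=\infty\}$ we have
\[
\Big|\frac1N\sum_iF(X^{N,i})-\bP(F)\Big|\le CS_T^{1/8}+\mathsf e+CN^{-1/2}.
\]
The right-hand side has second moment at most $C/N$. Under either assumption in (ii), the left-hand side has a bounded fourth moment. So the event $\{\tau\le T\}$ contributes at most $C\,\PP(\tau\le T)^{1/2}\le C/N$.

(iii) The processes $\bar X^i$ and $Y^i$ solve \eqref{FR} with the same noise and initial value, except that $Y^i$ has the additional drift $h^i$. Let $\theta'$ be the first time at which $\|\bar X^i-Y^i\|=1$, and put
\[
I_t:=\int_0^t\big(1+2C_R(1+\rho(Y^i_s))\big)ds\le C\Phi^i_T .
\]
Apply $(\mathbf{H2})$ with $\mu=\nu_t$. Up to time $\theta'$, the process $e^{-I_t}\|\bar X^i_t-Y^i_t\|^2$ is then bounded by $\int_0^t\|h^i_s\|^2ds$ plus a local martingale. By optional stopping and \eqref{cost}, it reaches the level $r/N$ with probability at most $C/r$. Moreover $\PP(I_T>\log r)\le C/\log r$.

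Outside these two events, $\|\bar X^i_t-Y^i_t\|\le r/\sqrt N<1$ up to $\theta'\wedge T$, and hence on all of $[0,T]$. Finally, Proposition \ref{pr:main} gives
\[
\PP\big(\|Z^i\|_T>r/\sqrt N\big)\le Cr^{-4}+CN^{-2}\le C/\log r .
\]
The triangle inequality completes the proof. \qed

\section{Applications in the finite-dimensional case}\label{sec:fin}

\subsection{Elliptic and kinetic equations}
Let $V=H=\R^d$ and $U=\R^{d'}$, and write $b,\sigma$ for $A,B$. Fix an orthogonal projection $\Pi$. We assume the following for all $R$, $t\in[0,T]$, $x,y\in\R^d$ and $\mu,\nu\in\cP^R$.

\smallskip
\noindent$(\mathbf{A1})$ The maps $b(t,\cdot,\cdot)$ and $\sigma(t,\cdot,\cdot)$ are continuous on $\R^d\times(\cP,\D)$, and $|b(t,x,\mu)|\le C_R\br x^\kappa$.

\smallskip
\noindent$(\mathbf{A2})$ With $\dd=\D(\mu,\nu)$, both $2\langle b(t,x,\mu)-b(t,y,\nu),x-y\rangle$ and $\|\sigma(t,x,\mu)-\sigma(t,y,\nu)\|^2$ are at most
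\[
C_R\Big(|x-y|^2+(\br x+\br y)^{2\kappa}\big(|\Pi(x-y)|^2+\dd^2\big)\Big).
\]

\noindent$(\mathbf{A3})$ Both $\langle b(t,x,\mu),x\rangle$ and $\|\sigma(t,x,\mu)\|^2$ are at most $C(1+|x|^2+\mu(|\cdot|^2))$.

\smallskip
\noindent$(\mathbf{A4})$ $\sigma\sigma^*(t,x,\mu)\ge C_R^{-1}\br x^{-2\kappa}\,\Pi$.

\begin{theorem}\label{th:sde}
Assume $(\mathbf{A1})$--$(\mathbf{A4})$. There is $p_0$, depending only on $\kappa$, such that for every initial law $\nu_0$ with a finite moment of order $p_0$, equation \eqref{MV} has a strong solution, which is unique both pathwise and in law. If $(\mathbf{A2})$ holds with $\dd$ of the kernel form \eqref{kernel}, then all conclusions of Theorem \ref{th:poc} hold, including {\rm(ii)} for unbounded $F$.
\end{theorem}

\begin{proof}
Take $q=2$, $\rho(y)=\br y^{2\kappa}$, $\mathcal E=0$ and $p_0=4\kappa p$. For any flow $\nu$, condition (b) of Lemma \ref{lem:LR} and $(\mathbf{H2})$ follow from $(\mathbf{A1})$--$(\mathbf{A3})$.

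Let $\sigma^+$ be the Moore--Penrose inverse. By $(\mathbf{A4})$ we have $\sigma\sigma^+\Pi=\Pi$ and $\|\sigma^+\Pi\|\le C_R^{1/2}\br x^\kappa$. Thus $(\mathbf{H3})$ holds with $J_\lambda=\lambda\Pi$ and $G_\lambda=\lambda\sigma^+\Pi$.

By $(\mathbf{A3})$, It\^o's formula, and the Burkholder--Davis--Gundy and Gronwall inequalities, the solution of \eqref{FR} satisfies
\begin{equation}\label{apr}
\E\sup_{s\le t}\br{Y_s}^{p_0}\le C_0\Big(1+\int_0^t\nu_s(\br\cdot^{p_0})\,ds\Big),
\end{equation}
where $C_0$ depends on $\nu$ only through $\nu_0$. Let $\cM$ be the set of flows that start from $\nu_0$ and satisfy $\nu_t(\br\cdot^{p_0})\le C_0e^{C_0t}$. It contains the constant flow, it is closed under weak limits by lower semicontinuity, and it is invariant by \eqref{apr}. Since $\Phi_T\le C\sup_t\br{Y_t}^{4\kappa}$, condition $(\mathbf{H4})$ holds uniformly on $\cM$. Theorem \ref{th:wp} applies.

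The system \eqref{PS} satisfies condition (b) of Lemma \ref{lem:LR} on $\R^{dN}$, so it has a unique solution, which is exchangeable. The computation that gives \eqref{apr}, applied to each particle, bounds $\E\|X^{N,i}\|_T^{p_0}$ uniformly in $N$. Hence Theorem \ref{th:poc} applies.
\end{proof}

\begin{remark}
Let $b=\int b_1(x,w)\mu(dw)$ and $\sigma=\int\sigma_1(x,w)\mu(dw)$, where $b_1,\sigma_1$ are $C^1$ with polynomially growing derivatives. For large $\kappa$, conditions $(\mathbf{A1})$ and $(\mathbf{A2})$ hold with $\Pi=I$ and $g=(b_1,\sigma_1)/(C\br y^\kappa)$. Only $(\mathbf{A3})$ and $(\mathbf{A4})$ remain to be checked. This covers granular media and plasma type models as in \cite{HHL}, with no semiconvexity of the confining potential. It also gives the optimal rate for the stochastic Stein variational gradient descent (1.5) of \cite{HLS}.

For a kinetic equation $dx=v\,dt$, $dv=b\,dt+\sigma\,dW$, take $b$ as above and $\sigma_1$ Lipschitz. Then $(\mathbf{A2})$ holds with $\Pi$ the projection on $v$, by Young's inequality.
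\end{remark}

\subsection{Counterexamples}
We first check that $(\mathbf{A4})$ cannot be dropped. The mechanism is that of Scheutzow \cite{Sch}.

Let $T=1/100$ and $\omega(t)=\exp(-t^{-2})$. Let $r\ge0$ be a random variable with $\PP(r\ge s)=e^{-\sqrt s}$, regarded as a coordinate that is constant in time. Consider
\[
dy_t=\big(r\tanh y_t+\min\{\E[y_t^+\wedge1],\omega(t)\}\big)dt+\varepsilon\,dW_t,\qquad y_0=0 .
\]
Conditions $(\mathbf{A1})$--$(\mathbf{A3})$ hold for the pair $(r,y)$, with $\Pi$ the projection on $y$. For $\varepsilon\ne0$ the equation is well-posed by Theorem \ref{th:sde}.

For $\varepsilon=0$, one solution is $y\equiv0$. Now let $\dot y=r\tanh y+\omega$. Then $y_{t/2}\ge(t/4)e^{-16/t^2}$. Since $\tanh y\ge y/2$ on $[0,1]$, we get $y_t\ge1$ whenever $r\ge100t^{-3}$. Hence $\E[y_t\wedge1]\ge\exp(-10t^{-3/2})\ge\omega(t)$, and this is a second solution.

The next result shows that $\D$ cannot be replaced by $\W_2$, the distance used in the infinite-dimensional results of \cite{HHL,HLY}.

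\begin{theorem}\label{th:W2}
There exist $T>0$, a smooth function $b_0:\R\to\R$ with $|b_0(x)|+|b_0'(x)|\le C\br x$, bounded functions $\Psi_t$ that are $1$-Lipschitz for $\W_2$, and an initial law with all moments finite, such that
\[
dX_t=\big(b_0(X_t)+\Psi_t(\cL_{X_t})\big)dt+dW_t
\]
has two strong solutions on $[0,T]$ with different laws and with all moments finite.
\end{theorem}

\begin{proof}
Choose $h\in C_c^\infty((-2,2))$ with $h(y)=y$ on $[-1,1]$. Put
\[
b_0(x):=\sum_{k\ge1}k\,h(x-4k),\qquad \omega(t):=e^{-(\log t)^2},\qquad \pi_k:=c\,e^{-(\log k)^2/10},
\]
where $c$ is such that $\sum_k\pi_k=1$. For $i\in\{0,1\}$, let $\mu^i_t$ be the marginals of the solution of
\[
dX_t=\big(b_0(X_t)+i\,\omega(t)\big)dt+dW_t,\qquad \cL_{X_0}=\sum_k\pi_k\delta_{4k}.
\]
We claim that $\W_2(\mu^1_t,\mu^0_t)\ge\omega(t)$ for all small $t>0$. Given this, both processes solve the equation of the theorem with $\Psi_t(\mu):=\min\{\W_2(\mu,\mu^0_t),\omega(t)\}$, and their laws differ.

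Fix a small $t$. Let $k:=\lceil t^{-5/4}\rceil$ and $y:=x-4k$, and define
\[
\varphi(x):=e^{-ky^2},\qquad \Theta(x):=\int_{-\infty}^x\varphi(x')\,dx'\in[0,1].
\]
Let $\mathcal A:=\frac12\partial_x^2+b_0\partial_x$. For $|y|\le1$ we have $b_0=ky$, so $\mathcal A\varphi=-k\varphi$ and $\mathcal A\Theta=0$. For $|y|\ge1$ we have $|b_0|\le C(k+|y|)$, so $|\mathcal A\varphi+k\varphi|+|\mathcal A\Theta|\le Ce^{-k/2}$. It\^o's formula gives
\begin{equation}\label{ce1}
\mu^0_t(\varphi)\le Ce^{-kt},\qquad \mu^1_t(\Theta)-\mu^0_t(\Theta)\ge\int_0^t\omega(s)\,\mu^1_s(\varphi)\,ds-Ce^{-k/2}.
\end{equation}

The event $\{X_0=4k,\ \sup_{s\le1/k}|W_s|\le k^{-1/2}\}$ has probability at least $C^{-1}\pi_k$. On this event, Gronwall's lemma gives $|X_s-4k|\le2ek^{-1/2}$ for $s\le1/k$. Hence $\mu^1_s(\varphi)\ge C^{-1}\pi_k$ for such $s$. Since $\omega$ is increasing on $(0,1)$ and $1/k\le t$, the integral in \eqref{ce1} is at least
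\begin{equation}\label{ce2}
\frac{\pi_k}{Ck}\,\omega\Big(\frac1{2k}\Big)=\exp\Big(-\Big(\frac{55}{32}+o(1)\Big)(\log t)^2\Big),\qquad t\downarrow0 .
\end{equation}

For an upper bound, let $w:=\sqrt t/4$. If $|x-4k|>2w$ and $|x'-x|<w$, then $|\Theta(x')-\Theta(x)|\le e^{-kw^2}$. Taking an optimal coupling of $\mu^0_t$ and $\mu^1_t$ and using Markov's inequality twice, we find
\begin{align*}
\mu^1_t(\Theta)-\mu^0_t(\Theta)&\le w^{-2}\W_2(\mu^1_t,\mu^0_t)^2+e^{4kw^2}\mu^0_t(\varphi)+e^{-kw^2}\\
&\le\frac{16}t\W_2(\mu^1_t,\mu^0_t)^2+Ce^{-kt/16}.
\end{align*}
Since $kt\ge t^{-1/4}$, the terms $e^{-kt/16}$ and $e^{-k/2}$ are negligible compared with \eqref{ce2}. As $55/32<2$, we conclude that $\W_2(\mu^1_t,\mu^0_t)^2\ge\omega(t)^2$ for small $t$.
\end{proof}

If the functions $\Psi_t$ are instead bounded and Lipschitz for $\W_1$, the same equation is well-posed by Theorem \ref{th:sde}.

\section{Applications in the infinite-dimensional case}\label{sec:inf}

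Let $(e_k)$ be an orthonormal basis of $H$ and let $0<\gamma_1\le\gamma_2\le\cdots\to\infty$. Let $W'$ be a cylindrical Wiener process on a separable Hilbert space $U'$, and let $(w^k)$ be independent real Brownian motions, independent of $W'$. We consider
\begin{equation}\label{SPDE}
dX_t=\Big[A_0(X_t)+\int K(X_t,w)\cL_{X_t}(dw)\Big]dt+\Big[\int\Sigma(X_t,w)\cL_{X_t}(dw)\Big]dW'_t+\sum_kb_ke_k\,dw^k_t
\end{equation}
under the following assumptions.

\smallskip
\noindent$(\mathbf{B1})$ The kernels $K:H\times H\to H$ and $\Sigma:H\times H\to L_2(U',H)$ are Lipschitz.

\smallskip
\noindent$(\mathbf{B2})$ $\sum_kb_k^2<\infty$, and $|b_k|\ge\varepsilon\gamma_k^{-s}$ for some $\varepsilon,s>0$.

\smallskip
\noindent$(\mathbf{B3})$ The pair $(A_0,0)$ satisfies condition (a) of Lemma \ref{lem:LR}. For some $\delta>0$ and some measurable $\rho\ge0$,
\[
2\langle A_0(x)-A_0(y),x-y\rangle\le-\delta\sum_k\gamma_k\langle x-y,e_k\rangle^2+\rho(y)\|x-y\|^2,\qquad x,y\in V .
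\]

\noindent We take $\kappa=1+s$ and treat two cases.

\smallskip
\noindent\textbf{Case 1 (subcritical equations).} For some $q>1$ and $\beta\ge0$, we have $\rho(y)^q\le C(1+\|y\|_V^\alpha)\br y^\beta$. Here we set $E:=H$.

\smallskip
\noindent\textbf{Case 2 (Navier--Stokes equations on $\mathbb T^2$).} The spaces $H$ and $V$ consist of the divergence-free, mean-zero vector fields in $L^2$ and $H^1$, and $(\gamma_k,e_k)$ are the eigenpairs of the Stokes operator. With $P$ the Leray projection and any viscosity $\delta>0$,
\[
A_0(x)=\delta\Delta x-P(x\cdot\nabla x).
\]
Condition $(\mathbf{B3})$ holds with $\alpha=2$ and $\rho(y)=C\|y\|_V^2$, by Ladyzhenskaya's inequality. We assume in addition that
\[
\sum_k\gamma_kb_k^2<\infty,\qquad \|\Sigma(x,w)\|_{L_2(U',V)}\le C(1+\|x\|_V+\|w\|_V).
\]
Here we set $E:=V$ and $q:=2$.

\begin{theorem}\label{th:spde}
In either case there is $p_0<\infty$ such that, whenever $\nu_0(\|\cdot\|_E^{p_0})<\infty$, equation \eqref{SPDE} has a strong solution with initial law $\nu_0$, which is unique both pathwise and in law. The associated particle system is well-posed and satisfies all conclusions of Theorem \ref{th:poc}, including {\rm(ii)} for unbounded $F$.
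\end{theorem}

\begin{proof}
Take $U=U'\oplus\ell^2$, $\Pi=I$ and $\mathcal E(z)=\delta\sum_k\gamma_k\langle z,e_k\rangle^2$. By $(\mathbf{B1})$ and $(\mathbf{B3})$, every flow satisfies $(\mathbf{H1})$, and it satisfies $(\mathbf{H2}^*)$ with
\[
g(y,w)=\frac{(K(y,w),\Sigma(y,w))}{C\br y}\in H\oplus L_2(U',H).
\]
Let $J_\lambda$ be $\lambda$ times the orthogonal projection on the span of the $e_k$ with $\delta\gamma_k\le\lambda$. Then $2\langle J_\lambda z,z\rangle+\mathcal E(z)\ge\lambda\|z\|^2$. Define
\[
G_\lambda z:=\big(0,(b_k^{-1}\langle J_\lambda z,e_k\rangle)_k\big)\in U .
\]
By $(\mathbf{B2})$, $\|G_\lambda\|\le\varepsilon^{-1}\delta^{-s}\lambda^{1+s}$. Thus $(\mathbf{H3})$ holds.

It remains to verify $(\mathbf{H4})$ on an invariant set of flows. In Case 1, let $p_0=(\beta+3)p$. The energy identity for \eqref{FR}, with the Burkholder--Davis--Gundy and Gronwall inequalities, gives
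\[
\E\Big[\sup_{r\le t}\br{Y_r}^{p_0}+\Big(\int_0^t\|Y_r\|_V^\alpha dr\Big)^{p_0/2}\Big]\le C_0\Big(1+\int_0^t\nu_r(\br\cdot^{p_0})\,dr\Big).
\]
Moreover $\Phi_T\le C\sup_t\br{Y_t}^{\beta+1}\big(1+\int_0^T\|Y_t\|_V^\alpha dt\big)$.

In Case 2, let $p_0=4p$. On the torus $\langle P(x\cdot\nabla x),\Delta x\rangle=0$, and
\[
2|\langle K(x,w),\Delta x\rangle|\le\delta\|\Delta x\|^2+C(\br x^2+\br w^2).
\]
Apply It\^o's formula to the $V$-norm of the Galerkin approximations of \eqref{FR}, use the same two inequalities, and pass to the limit by lower semicontinuity. This gives
\[
\E\sup_{r\le t}(1+\|Y_r\|_V)^{p_0}\le C_0\Big(1+\int_0^t\nu_r\big((1+\|\cdot\|_V)^{p_0}\big)dr\Big).
\]
Moreover $\Phi_T\le C\sup_t(1+\|Y_t\|_V)^4$.

In both cases, let $\cM$ be the set of flows that start from $\nu_0$ and satisfy $\nu_t((1+\|\cdot\|_E)^{p_0})\le C_0e^{C_0t}$. This set is non-empty and invariant. It is closed, because $\|\cdot\|_E$ is lower semicontinuous on $H$. By the bounds above, $(\mathbf{H4})$ holds uniformly on $\cM$. So Theorem \ref{th:wp} applies.

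The particle system satisfies condition (a) of Lemma \ref{lem:LR} on the triple $V^N\subset H^N\subset(V^*)^N$. It is therefore well-posed and exchangeable, and the energy identity bounds $\E\|X^{N,i}\|_T^{4\kappa}$ uniformly in $N$. So Theorem \ref{th:poc} applies.
\end{proof}

\begin{remark}
(i) Case 2 includes the Stokes drag $K(x,w)=c(x-w)$ proposed in \cite{HHL}, for every $c\in\R$. It also includes interacting multiplicative noise such as $\Sigma(x,w)=x-w$ with $U'=\R$. The additive noise may have arbitrarily small amplitude and any finite degree of smoothness.

(ii) Case 1 includes the Burgers equation on an interval, where $\alpha=2$ and $\rho(y)=C\|y\|_V^{4/3}$. It also includes quasilinear equations, such as power law fluids in a bounded smooth domain of $\R^d$, $d=2,3$, with viscosity $(1+|Dx|)^{\alpha-2}$ and $\alpha>(d+2)/2$. Here $Dx$ is the symmetric gradient, and $\rho(y)=C\|y\|_V^{2\alpha/(2\alpha-d)}$. See \cite[Chapter 5]{LR} for these operators.

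(iii) We do not treat the two-dimensional Navier--Stokes equations with no-slip boundary conditions. There the energy identity gives polynomial moments of $\int\rho^q$ only at the endpoint $q=1$. Our constants also depend on $T$.
\end{remark}

\appendix
\section{Two known results}

The first lemma follows from \cite[Theorems 5.1.3 and 3.1.1]{LR}, which allow random coefficients, after localizing in the initial value. The statement about stopping times is the localized form of the uniqueness argument given there. The last assertion is the Yamada--Watanabe theorem \cite{RSZ,Ku}.

\begin{lemma}\label{lem:LR}
Let $A:[0,T]\times V\to V^*$ and $B:[0,T]\times V\to L_2(U,H)$ be measurable. Suppose that one of the following holds, uniformly in $t$.

{\rm(a)} The operator $A(t,\cdot)$ is hemicontinuous. For some $C,\delta>0$ and $\beta\ge0$, with $\varrho(y):=C(1+\|y\|_V^\alpha)\br y^\beta$,
\begin{gather*}
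2\langle A(t,x)-A(t,y),x-y\rangle+\|B(t,x)-B(t,y)\|_{L_2}^2\le\varrho(y)\|x-y\|^2,\\
2\langle A(t,x),x\rangle\le C\br x^2-\delta\|x\|_V^\alpha,\qquad \|A(t,x)\|_{V^*}^{\alpha/(\alpha-1)}\le\varrho(x),\qquad \|B(t,x)\|_{L_2}\le C\br x .
\end{gather*}

{\rm(b)} The spaces $V=H$ and $U$ are finite-dimensional, and $A,B$ are continuous in $x$ and bounded on bounded sets. On every ball, the first inequality of {\rm(a)} holds with a constant in place of $\varrho(y)$. Moreover $2\langle A(t,x),x\rangle+\|B(t,x)\|^2\le C\br x^2$.

Let $h$ and $J$ be bounded progressively measurable processes with values in $H$ and $L(H)$. Then, for every $\cF_0$-measurable initial value $\xi$, the equation
\[
dY_t=\big(A(t,Y_t)+h_t-J_tY_t\big)dt+B(t,Y_t)\,dW_t,\qquad Y_0=\xi,
\]
has a solution. Two processes that solve it up to a stopping time agree up to that time. If $h=0$ and $J=0$, the solution is a measurable function of $(\xi,W)$, and its law depends only on the law of $\xi$.
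\end{lemma}

The second lemma is Bernstein's inequality in Hilbert space, a consequence of \cite[Theorem 3.4]{Pi}.

\begin{lemma}\label{lem:Pin}
Let $(\eta_j)$ be finitely many independent centred random variables in a separable Hilbert space, with $\|\eta_j\|\le b$ and $\sum_j\E\|\eta_j\|^2\le v$. Then, for $x\ge0$,
\[
\PP\Big(\Big\|\sum_j\eta_j\Big\|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2v+2bx/3}\Big).
\]
\end{lemma}

\end{document}
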